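\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}

\title{A Short Proof that the 2-Attractor Problem is NP-Complete}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc[500]{Theory of computation~Problems, reductions and completeness}
\keywords{String attractors, vertex cover, computational complexity}
\nolinenumbers

\DeclareMathOperator{\opt}{opt}

\begin{document}

\maketitle

\begin{abstract}
A \(k\)-attractor of a string is a set of positions that meets some occurrence of each substring of length at most \(k\).
Finding a smallest one was proved NP-hard for \(k \geq 3\) by Kempa and Prezza [STOC 2018], and for \(k=2\) by Fuchs and Whittington [STACS 2024], who start from a balanced variant of 3-SAT.

We give a simpler proof, directly from vertex cover.
For each vertex \(v\) of a graph \(G=(V,E)\), with incident edges \(e_1,\dots,e_d\), we write down the block \(e_1 v\, e_2 v \cdots e_d v\, v\, \#_v\).
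A parity argument shows that, for every \(k \geq 2\), a smallest \(k\)-attractor of the concatenated blocks has exactly \(2|E|+|V|\) more elements than a smallest vertex cover of \(G\).
This identity gives NP-completeness and APX-hardness for all \(k \geq 2\), and it raises the inapproximability bound of Fuchs and Whittington from \(10669/10668\) to \(573/572\).
\end{abstract}

\section{Introduction}

A repetitive text can be stored in little space because most of its substrings are copies of substrings found elsewhere.
\emph{String attractors}, due to Prezza \cite{Prezza} and Kempa and Prezza \cite{KP}, measure this effect without reference to a particular compressor.
Lempel-Ziv parsings, grammars and the run-length Burrows-Wheeler transform all give rise to small attractors \cite{KP}, and a small attractor in turn gives rise to a compressed index \cite{NP}.

An attractor marks positions of a string so that each substring has an occurrence containing a mark.
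A \(k\)-attractor has to do so only for substrings of length at most \(k\).
For instance, the two marks in
\[ T = a\,\underline{b}\,c\,\underline{a}\,b \]
take care of \(a\), \(b\), \(ab\), \(bc\) and \(ca\), but they miss \(c\).
Marking \(c\) as well gives a 2-attractor, which is smallest because each of the three symbols needs a mark of its own.

For \(k=1\), one mark per symbol is optimal.
For \(k \geq 3\), Kempa and Prezza \cite{KP} proved NP-completeness and APX-hardness by way of set cover.
Kempa, Policriti, Prezza and Rotenberg \cite{KPPR} showed that covering only the substrings of length exactly 2 takes polynomial time.
A hardness proof for \(k=2\) must therefore exploit the single symbols too.

Fuchs and Whittington \cite{FW} found such a proof, the only one we know of.
They reduce from \((3,B2)\)-SAT, where every clause has three literals and every literal occurs exactly twice; the hardness of this problem is a theorem of Berman, Karpinski and Scott \cite{BKS}.
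Guided by a colorful version of edge cover, they build two strings per variable and six auxiliary strings, and then pass from this set of strings to a single one.
A further analysis of unsatisfiable formulas rules out approximation ratios below \(10669/10668\) for all \(k \geq 2\), unless \(\mathrm{P}=\mathrm{NP}\).

\subsection{Our Contributions}

We reprove the theorem of Fuchs and Whittington with a single gadget.
The only outside fact needed is that vertex cover is NP-complete \cite{Karp}, with no restriction on degrees.
The reduction outputs one string, needs no auxiliary strings, and is analyzed without first normalizing the attractor.
It shifts the optimum by a known amount, so hardness of approximation follows in a few lines and with a better constant.

The simplification comes from where the constraints are placed.
In \cite{FW}, a clause is a repeated substring of length 2.
In our string no substring of length 2 is repeated, and the constraints are single symbols, one per edge.
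Using the vertex itself as the spacer between its edges achieves this for any degree.

Several ingredients are borrowed.
Gadgets in which choosing a set costs one extra position come from the set cover reductions of \cite{KP,KPPR}.
Alternating marks forced by unique substrings of length 2, and doubling a symbol to get it covered, are both used in \cite{FW}.
Unique delimiters are standard \cite{MRRRS,FW}.
Replacing a vertex by a path or cycle with two alternating covers is familiar from degree reductions for vertex cover \cite{GJS,AK}.
For a different repetitiveness measure, Shibata and Bannai \cite{SB} also list edge symbols in vertex gadgets, and they apply the same bound for 4-regular graphs that we use.

\Cref{sec:def} fixes the terminology, \Cref{sec:np} contains the whole NP-completeness proof, and \Cref{sec:apx} treats approximation.

\section{Attractors of Strings}
\label{sec:def}

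\begin{definition}[\(k\)-attractor \cite{KP}]
Let \(\Gamma\) be a set of positions of a string \(T\); we call these positions \emph{marked}.
A substring of \(T\) is \emph{covered} if at least one of its occurrences contains a marked position.
The set \(\Gamma\) is a \emph{\(k\)-attractor} if all nonempty substrings of length at most \(k\) are covered.
\end{definition}

We write \(\opt_k(T)\) for the least size of a \(k\)-attractor of \(T\).
The \emph{\(k\)-attractor problem} asks, given \(T\) and an integer \(p\), whether \(\opt_k(T) \leq p\).
The unrestricted attractor problem is the case \(k=|T|\).
As in \cite{KP,FW}, the alphabet is part of the input.

A \emph{vertex cover} of a simple graph \(G\) is a set of vertices containing an endpoint of every edge, and \(\tau(G)\) is the least size of one.
Deciding whether \(\tau(G) \leq t\) is NP-complete \cite{Karp}.
Isolated vertices do not affect \(\tau(G)\), so we assume there are none.

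\section{NP-Completeness of the 2-Attractor Problem}
\label{sec:np}

\begin{theorem}\label{thm:np}
The 2-attractor problem is NP-complete, and so is the \(k\)-attractor problem for every \(k \geq 2\), including \(k=|T|\).
\end{theorem}

\begin{proof}
The problem is in NP, since a given marking can be checked against each of the \(O(|T|^2)\) substrings.

For hardness, let \(G=(V,E)\) be a graph.
Take one symbol for each vertex, one for each edge, and a delimiter \(\#_v\) for each vertex \(v\).
If \(v\) has degree \(d=d(v)\) and incident edges \(e_1,\dots,e_d\), its \emph{block} is the string
\[ B_v = e_1\, v\; e_2\, v \,\cdots\, e_d\, v\; v\, \#_v \]
of length \(2d+2\).
Let \(T(G)\) be the concatenation of all blocks, in any order.
It can be written down in polynomial time, so it suffices to prove that, for every \(k \geq 2\),
\begin{equation}\label{eq:main}
\opt_k(T(G)) = 2|E|+|V|+\tau(G).
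\end{equation}
Observe that \(2|E|+|V| = \sum_{v \in V} (d(v)+1)\).

\medskip\noindent\emph{From a vertex cover to an attractor.}
Given a vertex cover \(C\), mark the underlined positions of each block:
\begin{align*}
v \notin C: &\qquad e_1\, \underline{v}\; e_2\, \underline{v} \,\cdots\, e_d\, \underline{v}\; v\, \underline{\#_v} && (d+1 \text{ marks}),\\
v \in C: &\qquad \underline{e_1}\, v\; \underline{e_2}\, v \,\cdots\, \underline{e_d}\, v\; \underline{v}\, \underline{\#_v} && (d+2 \text{ marks}).
\end{align*}
No two adjacent positions of \(T(G)\) are both unmarked, so every substring of length at least 2 is covered.
Both patterns cover the symbols \(v\) and \(\#_v\), and each edge symbol is marked in the block of an endpoint in \(C\).
This is a \(k\)-attractor of size \(2|E|+|V|+|C|\).

\medskip\noindent\emph{From an attractor to a vertex cover.}
Given a \(k\)-attractor \(\Gamma\), let \(C\) be the set of vertices whose block contains a marked edge symbol.
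Every edge symbol is marked somewhere, and it occurs only in the blocks of its two endpoints.
Hence \(C\) is a vertex cover.

Now fix a block \(B_v\).
Its substrings of length 2 are pairwise distinct, and each contains the symbol \(v\), which appears in no other block.
So each of them occurs only once in \(T(G)\) and must contain a mark.
The unique symbol \(\#_v\) must be marked too.
For any \(i \in \{1,\dots,d\}\), we can bracket the block as
\[ B_v = (e_1\, v) \cdots (e_{i-1}\, v)\;\; e_i\;\; (v\, e_{i+1}) \cdots (v\, e_d)\,(v\, v)\,(\#_v). \]
Each of these \(d+1\) disjoint brackets contains a mark, and \(e_i\) lies in none of them.
Thus \(B_v\) always has at least \(d+1\) marks, and it has at least \(d+2\) if some \(e_i\) is marked in it, that is, if \(v \in C\).
Summing over all blocks gives
\begin{equation}\label{eq:extract}
|\Gamma| \geq 2|E|+|V|+|C|.
\end{equation}
The two directions together prove \eqref{eq:main}.
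\end{proof}

As an illustration, take the path with edges \(a=\{x,y\}\) and \(b=\{y,z\}\).
The vertex cover \(\{y\}\) gives the smallest 2-attractor
\[ a\,\underline{x}\,x\,\underline{\#_x}\quad \underline{a}\,y\,\underline{b}\,y\,\underline{y}\,\underline{\#_y}\quad b\,\underline{z}\,z\,\underline{\#_z}, \]
of size \(2\cdot 2+3+1=8\).

\section{APX-Hardness}
\label{sec:apx}

On regular graphs of bounded degree, the shift in \eqref{eq:main} is at most a constant multiple of \(\tau(G)\).
Approximations therefore carry over.

\begin{lemma}\label{lem:apx}
Let \(G\) be \(d\)-regular with \(d \geq 1\), and let \(k \geq 2\) and \(\delta \geq 0\).
From a \(k\)-attractor of \(T(G)\) of size at most \((1+\delta)\opt_k(T(G))\), one can compute in polynomial time a vertex cover of size at most \((1+(2d+3)\delta)\,\tau(G)\).
\end{lemma}

\begin{proof}
There are \(d|V|/2\) edges and each vertex covers \(d\) of them, so \(|V| \leq 2\tau(G)\).
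By \eqref{eq:main},
\[ \opt_k(T(G)) = (d+1)|V|+\tau(G) \leq (2d+3)\,\tau(G). \]
Let \(\Gamma\) be the given attractor, and read off the vertex cover \(C\) as in the proof of \Cref{thm:np}.
Then \eqref{eq:main} and \eqref{eq:extract} yield
\[ |C|-\tau(G) \leq |\Gamma|-\opt_k(T(G)) \leq \delta\opt_k(T(G)) \leq (2d+3)\,\delta\,\tau(G). \qedhere \]
\end{proof}

We combine this with two published results on minimum vertex cover.
It is APX-hard on 3-regular graphs, by Alimonti and Kann \cite{AK}.
On simple 4-regular graphs, it is NP-hard to approximate within any ratio below \(53/52\), by Chleb\'ik and Chleb\'ikov\'a \cite[Corollary~18]{CC}.

\begin{theorem}\label{thm:apx}
Let \(k \geq 2\), where \(k=|T|\) is allowed.
Finding a smallest \(k\)-attractor is APX-hard, and approximating it within any constant ratio below \(573/572\) is NP-hard.
\end{theorem}

\begin{proof}
For \(d=3\), \Cref{lem:apx} is an approximation-preserving reduction that turns the ratio \(1+\delta\) into \(1+9\delta\).
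This gives APX-hardness.
For \(d=4\), it turns a ratio \(1+\delta\) with \(\delta<1/572\) into the ratio \(1+11\delta<53/52\) for vertex cover on 4-regular graphs.
\end{proof}

\section{Conclusion}

One block per vertex and one counting argument prove the \(k\)-attractor problem NP-complete and APX-hard for all \(k \geq 2\) at once.
They also locate the difficulty.
Every substring of \(T(G)\) of length at least 2 occurs only once, so the problem is already hard when single symbols are the only thing a string repeats.
We do not expect the constant \(573/572\) to be tight, and the best ratio achievable for \(k=2\) remains to be determined.

\end{document}
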